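\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bss}{\boldsymbol{\sigma}}
\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\bav}[1]{\bigl\langle#1\bigr\rangle}
\newcommand{\qbr}{q_{\rm br}}
\newcommand{\qEA}{q_{\rm EA}}
\newcommand{\qjump}{q_{\rm jump}}
\newcommand{\qrsb}{q_{\rm lrsb}}

\begin{document}
\title{A short proof of the Griffiths-type theorem\\ for spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itoi, Mukaida, and Tasaki proved that, in the Edwards-Anderson model, a nonzero
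standard deviation $\qbr$ of the replica overlap forces a jump $2\qjump$ in the
derivative of the two-replica free energy. Their bound is $\qjump\ge(\qbr)^2/4$.
We derive this theorem from one application of Jensen's inequality and the
standard thermodynamic limit, whose proof we include. Under the same
assumptions, the argument gives the stronger bound $\qjump\ge\qbr$ that they
conjectured. Their inequality $\qEA\ge\qbr$ for the model without a magnetic
field is a special case.
\end{abstract}

\noindent{\bf Keywords:} spin glass, Edwards-Anderson model, replica overlap,
Griffiths' theorem, self-averaging

\tableofcontents

\section{Introduction}
Order in a spin glass can be detected in two ways. One may draw two independent
replicas of the same sample and ask whether their overlap fluctuates. Or one may
couple the replicas weakly and ask whether the free energy responds singularly.
This paper gives a short proof that the first kind of order implies the second.

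The prototype is Griffiths' theorem \cite{Gff} for the Ising ferromagnet, which
bounds the long-range order parameter by the spontaneous magnetization. The
reason behind it is that the partition function in a magnetic field is, up to
normalization, the moment generating function of the magnetization at zero
field. The magnetization density is thereby confined between the one-sided
derivatives of the pressure. See \cite{LSY} for an exposition, and
\cite{DLS,KT} for versions based on even moments of the order parameter.

Itoi, Mukaida, and Tasaki \cite{IMT} found the counterpart for the
Edwards-Anderson (EA) model \cite{EA}. Let $\qbr$ be the standard deviation of
the overlap, and let $\qjump$ be half the jump in the derivative of the
two-replica free energy, an order parameter due to van Enter and Griffiths
\cite{vEG}. The main theorem of \cite{IMT}, Theorem~3.2 there, is
\begin{equation}
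\qjump\ge\frac{(\qbr)^2}{4}. \label{e:old}
\end{equation}
At zero field, where $\qjump$ is the EA order parameter $\qEA$, their
Theorem~3.1 gives $\qEA\ge\qbr$. The proof passes through the overlap maximized
over boundary conditions. It compares squared correlations between two blocks
with this quantity by a correlation inequality, sums over pairs of blocks, shows
that the maximized overlap converges, and then factorizes the variance along a
subsequence. We know of no other proof in the literature. The recent work
\cite{IS} rederives the key lemma by the same method.

Our aim is to show that all of these steps can be omitted. For each realization
of the disorder, Jensen's inequality bounds the fluctuation of the overlap by
two difference quotients of the free energy (Lemma~\ref{L:main}). These
quotients become non-random in the infinite-volume limit, and we obtain
\begin{equation}
\qjump\ge\qbr. \label{e:new}
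\end{equation}
This implies \eqref{e:old}, and was conjectured in sections~3.2 and 5 of
\cite{IMT}. The lattice enters only through the thermodynamic limit of the free
energy, which is needed even to define $\qjump$.

The ingredients are classical. The mechanism is that of Griffiths, and the
self-averaging of the free energy goes back to Vuillermot \cite{V} and to Pastur
and Figotin \cite{PF}. Coupled replicas are a standard tool for controlling
overlaps in mean-field models \cite{T}. Closest to our argument are the works of
Panchenko \cite{P} and of Auffinger and Chen \cite{AC}, who deduce concentration
of the energy from self-averaging and differentiability of the free energy.
Remark~3 of \cite{AC} notes that their tail estimates also confine the energy
between the one-sided derivatives when differentiability fails. Our contribution
is to observe that this mechanism proves and sharpens the theorem of \cite{IMT},
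and to reduce it to a single inequality that needs no tail estimates.

Section~\ref{s:def} fixes the notation, and section~\ref{s:main} states the
theorems. They are proved in section~\ref{s:proof}, and extensions are discussed
in section~\ref{s:dis}. Appendix~\ref{s:EA} proves the known equivalence of two
definitions of $\qEA$. It is not used for \eqref{e:old} or \eqref{e:new}.

\section{Definitions}\label{s:def}
\subsection{Single system}
The setting is that of \cite{IMT}. Let $\La_L=\{1,\ldots,L\}^d$ with $d\ge1$,
and write $N=L^d$. The nearest-neighbor bonds of $\Z^d$ carry i.i.d.\
interactions $J_{x,y}$ and, independently, the sites carry i.i.d.\ fields $h_x$.
Either family may be non-random. We assume only
\begin{equation}
\E|J_{x,y}|<\infty,\qquad \E|h_x|<\infty,
\end{equation}
where $\E$ is the average over the disorder. The energy of
$\bss\in\{1,-1\}^{\La_L}$ is
\begin{equation}
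H_L(\bss;\bsb)=-\sum_{\{x,y\}\subset\La_L}J_{x,y}\,\sigma_x\sigma_y
-\sum_{x\in\La_L,\,u\notin\La_L}J_{x,u}\,\sigma_xb_u
-\sum_{x\in\La_L}h_x\sigma_x,
\end{equation}
where the first two sums run over nearest neighbors. The boundary values
$b_u\in[-1,1]$ may depend on $L$, on the temperature, and measurably on the
disorder. The choice $\bsb=\boldsymbol{0}$ is the open boundary condition. We
fix the inverse temperature $\beta>0$ and drop it from the notation.

\subsection{Replicated system}
The overlap of two configurations is
$R=N^{-1}\sum_{x\in\La_L}\sigma^1_x\sigma^2_x\in[-1,1]$. For a replica coupling
$\la\in\mathbb{R}$, set
\begin{gather}
H^{(2)}_L=H_L(\bss^1;\bsb)+H_L(\bss^2;\bsb)
-\la\sum_{x\in\La_L}\sigma^1_x\sigma^2_x, \label{e:H2}\\
Z_L(\la)=\sum_{\bss^1,\bss^2}e^{-\beta H^{(2)}_L},\qquad
F_L(\la)=-\frac{1}{\beta N}\log Z_L(\la).
\end{gather}
The free energy $F_L(\la)$ has not been averaged, so it is a random variable.
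Its thermodynamic limit is standard, and is proved in section~\ref{s:limit}.

\begin{lemma}[Infinite-volume limit of the free energy]\label{L:f}
For each $\la$ there is a non-random number $f^{(2)}(\la)$, the same for all
boundary conditions, such that
$\E\bigl|F_L(\la)-f^{(2)}(\la)\bigr|\to0$ as $L\up\infty$.
\end{lemma}

In particular $f^{(2)}(\la)=\lim_{L\up\infty}\E F_L(\la)$ is the two-replica
free energy of \cite{vEG,IMT}. It is concave, since $F_L$ is concave by
H\"older's inequality. For $\la\ne0$ define the difference quotients
\begin{equation}
Q_L(\la)=\frac{F_L(0)-F_L(\la)}{\la},\qquad
Q(\la)=\frac{f^{(2)}(0)-f^{(2)}(\la)}{\la}.
\end{equation}
We write $\av{\cdots}_L$ for the thermal expectation of the uncoupled replicas,
that is, for the Hamiltonian \eqref{e:H2} with $\la=0$. Then
\begin{equation}
\bav{e^{\beta\la NR}}_L=\frac{Z_L(\la)}{Z_L(0)}=e^{\beta\la NQ_L(\la)},
\label{e:mgf}
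\end{equation}
which also shows that $|Q_L(\la)|\le1$.

\section{Characterizations of spin glass order}\label{s:main}
The broadening of the overlap distribution is measured by
\begin{equation}
\qbr=\limsup_{L\up\infty}\sqrt{\E\av{R^2}_L-\bigl(\E\av{R}_L\bigr)^2}.
\label{e:qbr}
\end{equation}
This includes both thermal and sample-to-sample fluctuations. It may depend on
the boundary condition. The response to the coupling is measured by
\begin{equation}
q_+=\lim_{\la\dn0}Q(\la),\qquad q_-=\lim_{\la\up0}Q(\la),\qquad
\qjump=\frac{q_+-q_-}{2}.
\end{equation}
By concavity these limits exist and equal the one-sided limits of
$-\partial f^{(2)}/\partial\la$ at $\la=0$. Thus $\qjump$ is the quantity
defined in \cite{IMT}.

\subsection{Models with $\Z_2$ symmetry}
Let $\av{\cdots}_{L,\bsb}$ be the thermal expectation for a single system.
Following \cite{vEG,IMT}, define
\begin{equation}
\qEA=\lim_{L\up\infty}\qEA(L),\qquad
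\qEA(L)=\frac1N\,\E\max_{\bsb}\sum_{x\in\La_L}\av{\sigma_x}_{L,\bsb}^2.
\label{e:qEA}
\end{equation}
The limit exists and satisfies
\begin{equation}
\qEA=q_+. \label{e:vEG}
\end{equation}
This identity is due to van Enter and Griffiths \cite{vEG} and is quoted in
\cite{IMT}. Appendix~\ref{s:EA} contains a proof.

\begin{theorem}[Zero magnetic field]\label{t:Z2}
If $h_x=0$ for all $x$, then for every boundary condition
\begin{equation}
\qEA\ge\limsup_{L\up\infty}\sqrt{\E\av{R^2}_L}\ge\qbr.
\end{equation}
\end{theorem}

\subsection{Models without $\Z_2$ symmetry}
In a magnetic field the overlap is no longer centered at zero. We measure it
from the midpoint $\bar q=(q_++q_-)/2$ instead. The following is the main
result.

\begin{theorem}[General EA model]\label{t:gen}
For every boundary condition,
\begin{equation}
\qjump\ge\limsup_{L\up\infty}\sqrt{\E\bav{(R-\bar q)^2}_L}\ge\qbr.
\label{e:gen}
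\end{equation}
\end{theorem}

Since $0\le\qbr\le1$, the bound \eqref{e:old} follows.

\section{Proofs}\label{s:proof}
\subsection{Proofs of Theorems~\ref{t:Z2} and \ref{t:gen}}
Both theorems come from a finite-volume bound that holds for every realization
of the disorder.

\begin{lemma}\label{L:main}
For any $c\in\mathbb{R}$ and $\la>0$,
\begin{equation}
\sqrt{\bav{(R-c)^2}_L}\le
\max\bigl\{Q_L(\la)-c,\ c-Q_L(-\la)\bigr\}+\frac{\log2}{\beta\la N}.
\label{e:main}
\end{equation}
\end{lemma}

\begin{proof}
Call the left-hand side $s$, and put $t=\beta\la N$. Jensen's inequality gives
$s^{2k}\le\av{(R-c)^{2k}}_L$ for $k=0,1,2,\ldots$. Summing the Taylor series of
$\cosh$ and using \eqref{e:mgf} at $\pm\la$, we get
\begin{equation}
e^{ts}\le2\cosh(ts)\le\bav{2\cosh\bigl(t(R-c)\bigr)}_L
=e^{t\{Q_L(\la)-c\}}+e^{t\{c-Q_L(-\la)\}}.
\end{equation}
Bound the sum by twice its larger term, take the logarithm, and divide by $t$.
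\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen} given Lemma~\ref{L:f}]
Fix $\la>0$. By Lemma~\ref{L:f}, the variables $Q_L(\pm\la)\in[-1,1]$ converge
in probability to the constants $Q(\pm\la)$. Square \eqref{e:main} with
$c=\bar q$ and average over the disorder. Bounded convergence gives
\begin{equation}
\limsup_{L\up\infty}\E\bav{(R-\bar q)^2}_L\le
\Bigl(\max\bigl\{Q(\la)-\bar q,\ \bar q-Q(-\la)\bigr\}\Bigr)^2.
\end{equation}
As $\la\dn0$, both entries of the maximum tend to $\qjump$. This is the first
inequality in \eqref{e:gen}. The second holds because the variance is at most
the mean square deviation from any constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Z2}]
With zero field and the open boundary condition, the substitution
$\bss^2\to-\bss^2$ shows that $Z_L(\la)=Z_L(-\la)$. Hence $f^{(2)}$ is even, so
that $\bar q=0$ and $\qjump=q_+=\qEA$. Now apply \eqref{e:gen}.
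\end{proof}

\subsection{Proof of Lemma~\ref{L:f}}\label{s:limit}
We follow the usual method of cutting the system into independent cubes. Fix
$\la$ and $\ell\ge3$, and place $K=\lfloor L/\ell\rfloor^d$ disjoint translates
of $\La_\ell$ in $\La_L$. Let $F^1,\ldots,F^K$ be their two-replica free
energies per site with the open boundary condition. These are i.i.d.\ and
integrable, and their law does not depend on $L$. Let $a_\ell$ be their mean.

Erase from \eqref{e:H2} all terms that do not belong to the open-boundary
Hamiltonian of a cube. Every erased term involves one of the $N-K(\ell-2)^d$
sites of $\La_L$ that are not interior to a cube. Whatever the spins and
boundary values, the terms involving a site $x$ have total absolute value at
most $2\sum_{y:|y-x|=1}|J_{x,y}|+2|h_x|+|\la|$. After the erasure the cubes
decouple, and each site outside them contributes a factor 4 to the partition
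function. Since changing the Hamiltonian uniformly by at most $W$ changes $NF_L$
by at most $W$, we find
\begin{equation}
\E\Bigl|F_L(\la)-\frac{\ell^d}{N}\sum_{\kappa=1}^KF^\kappa\Bigr|
\le C\Bigl(1-\frac{K(\ell-2)^d}{N}\Bigr),
\end{equation}
where $C=4d\,\E|J_{x,y}|+2\,\E|h_x|+|\la|+\beta^{-1}\log4$.

As $L\up\infty$ we have $K\ell^d/N\to1$, and
$\E|K^{-1}\sum_\kappa F^\kappa-a_\ell|\to0$ by the $L^1$ law of large numbers.
Therefore
\begin{equation}
\limsup_{L\up\infty}\E\bigl|F_L(\la)-a_\ell\bigr|
\le C\bigl\{1-(1-2/\ell)^d\bigr\}\le\frac{2dC}{\ell}.
\label{e:cauchy}
\end{equation}
By the triangle inequality, $|a_\ell-a_m|\le2dC(\ell^{-1}+m^{-1})$. So $a_\ell$
has a limit $f^{(2)}(\la)$, which does not involve $\bsb$. Letting
$\ell\up\infty$ in \eqref{e:cauchy} proves the lemma.\qed

\subsection{Remarks about boundary conditions}
The variants in section~4.3 of \cite{IMT} are covered as well.
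Lemma~\ref{L:main} uses only \eqref{e:mgf}, and the proof of Lemma~\ref{L:f}
erases all boundary terms. Both theorems therefore hold for the periodic
boundary condition, and also when the two replicas have different boundary
conditions.

One may further replace $(\E\av{R}_L)^2$ in \eqref{e:qbr} by $m_Lm'_L$, where
$m_L$ and $m'_L$ are mean overlaps under still other boundary conditions. Indeed,
\begin{equation}
R^2-m_Lm_L'=R(R-m_L)+m_L(R-m'_L)
\le2|R-\bar q|+|m_L-\bar q|+|m'_L-\bar q|.
\end{equation}
By \eqref{e:gen} and the Schwarz inequality, each of $\E\av{|R-\bar q|}_L$,
$|m_L-\bar q|$, and $|m'_L-\bar q|$ has upper limit at most $\qjump$. Hence
$\limsup_{L\up\infty}\{\E\av{R^2}_L-m_Lm'_L\}\le4\qjump$, which is
\eqref{e:old} for this mixed quantity.

\section{Discussion}\label{s:dis}
The proof shows that $\qjump\ge\qbr$ in any classical model with a bounded
overlap whose two-replica free energy converges in probability to a non-random
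limit. Some self-averaging is necessary. If $J_{x,y}=0$ and a single coin toss
decides between $h_x\equiv0$ and $h_x\equiv1$, then the averaged free energy is
smooth although $\qbr>0$.

The proof of Lemma~\ref{L:f} applies, with different constants, to bounded
classical spins with finite-range interactions whose coefficients are
independent and integrable and have translation invariant laws. For periodic
laws one takes $\ell$ to be a multiple of the period.

The argument also reaches long-range models, where \eqref{e:new} was expected in
\cite{IMT} but the method used there does not apply. Suppose that the
Hamiltonian of $N$ Ising spins is a non-random function plus a finite sum
$\sum_ig_iA_i(\bss)$, with independent standard Gaussian $g_i$ and
$\sum_iA_i(\bss)^2\le vN$ for a constant $v$. This includes the
Sherrington-Kirkpatrick model and the random energy model. The two-replica free
energy per spin $F$ then satisfies $|\nabla_gF|^2\le4v/N$. The Gaussian
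Poincar\'e inequality $\operatorname{Var}F\le\E|\nabla_gF|^2$ shows that $F$ is
self-averaging. Thus \eqref{e:new} holds whenever $\E F$ converges, as the
definition of $\qjump$ presupposes.

Finally, \cite{IMT} also studies the free energy $f^{(3)}(\la,\la')$ of three
replicas, with couplings $\la$ and $\la'$ attached to the overlaps $R^{1,2}$ and
$R^{1,3}$. In the EA model this limit exists by the proof of Lemma~\ref{L:f}.
Let $\qrsb$ be the right derivative of $-f^{(3)}(\la,-\la)$ at zero. For four
independent replicas and $t=\beta\la N>0$, the Schwarz inequality gives
\begin{equation}
\av{e^{tR}}_L\av{e^{-tR}}_L
=\bav{e^{t(R^{1,2}-R^{1,3})}\,e^{t(R^{3,1}-R^{3,4})}}_L
\le\bav{e^{2t(R^{1,2}-R^{1,3})}}_L.
\end{equation}
Apply $(2t)^{-1}\E\log$, and let $L\up\infty$ and then $\la\dn0$. This yields
$\qrsb\ge\qjump$. Hence $\qrsb\ge\qbr$, which improves the bound
$\qrsb\ge(\qbr)^2/2$ in Corollary~3.4 of \cite{IMT}.\footnote{We neither use nor
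claim the separate inequality $\qrsb\ge2\qjump$ of Theorem~3.3 in the arXiv
version of \cite{IMT}. The concavity and symmetry assumed there do not suffice
for it: the function $f^{(3)}(\la,\la')=-|\la+\la'|$, with
$f^{(2)}(\la)=-|\la|$, has $\qjump=1$ and $\qrsb=0$.}

\appendix
\section{The Edwards-Anderson order parameter}\label{s:EA}
We prove that the limit in \eqref{e:qEA} exists and equals $q_+$. The result is
that of \cite{vEG}. The device of conditioning on the spins between separated
cubes is also used in \cite{IMT}.

First choose $\bsb$, measurably in the disorder, to attain the maximum in
\eqref{e:qEA}. For $\la>0$, Jensen's inequality in \eqref{e:mgf} gives
$\qEA(L)=\E\av{R}_L\le\E Q_L(\la)$. Letting $L\up\infty$ and then $\la\dn0$, we
get $\limsup_{L\up\infty}\qEA(L)\le q_+$.

For the converse, fix $\ell$ and take $L=n(\ell+1)$ with the open boundary
condition. No bond joins two of the $K=n^d$ cubes $\La_\ell+(\ell+1)z$ with
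$z\in\{0,\ldots,n-1\}^d$. For the $\kappa$-th cube, let $S_\kappa$ be the sum of
$\sigma^1_x\sigma^2_x$ over its sites, and let $M_\kappa$ be the maximum
appearing in \eqref{e:qEA}. Thus $\E M_\kappa=\ell^d\qEA(\ell)$.

Fix the disorder, and condition on the spins of both replicas outside the cubes.
The cubes become independent, and each holds two independent replicas with some
boundary conditions $\bsb$ and $\bsb'$. By the Schwarz inequality, the
conditional mean of $S_\kappa$ satisfies
$\sum_x\av{\sigma_x}_{\bsb}\av{\sigma_x}_{\bsb'}\le M_\kappa$. Let
$\theta=\beta\la\in(0,\ell^{-d}]$. Since $e^u\le1+u+u^2$ for $|u|\le1$, the
conditional mean of $e^{\theta S_\kappa}$ is at most
$\exp(\theta M_\kappa+\theta^2\ell^{2d})$. Each site outside the cubes
contributes at most a factor $e^\theta$, so
\begin{equation}
\log\bav{e^{\theta NR}}_L\le
\sum_{\kappa=1}^K\bigl(\theta M_\kappa+\theta^2\ell^{2d}\bigr)
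+\theta(N-K\ell^d).
\end{equation}
Dividing by $\theta N$ and averaging over the disorder, we obtain
\begin{equation}
\E Q_L(\la)\le\qEA(\ell)+\beta\la\ell^d+1-\Bigl(\frac{\ell}{\ell+1}\Bigr)^d.
\end{equation}
Let $n\up\infty$, then $\la\dn0$, and then $\ell\up\infty$. This gives
$q_+\le\liminf_{\ell\up\infty}\qEA(\ell)$ and proves \eqref{e:vEG}.\qed

\end{document}
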